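\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}
\newtheorem{stmt}{}[section]
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}{\bf Corollary.}}{\end{stmt}}
\newenvironment{definition}{\begin{stmt}{\bf Definition.}}{\end{stmt}}
\newenvironment{conjecture}{\begin{stmt}{\bf Conjecture.}}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}{\bf Remark.}\rm}{\end{stmt}}
\newenvironment{example}{\begin{stmt}{\bf Example.}\rm}{\end{stmt}}
\newcommand\sO{{\mathcal O}}
\newcommand\sL{{\mathcal L}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title{NUMERICAL BOGOMOLOV SHEAVES AND THE CORE}
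\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:} Let $(X\vert\Delta)$ be a smooth projective orbifold. Assuming Abundance and further conjectures, Campana bounded the numerical dimension of all rank-one subsheaves $L\subset\Omega^p_X$ by the Kodaira dimension of the rational quotient. Assuming Abundance alone, we sharpen this bound for each $L$ and each $p$. We show that if the numerical dimension of $L$ exceeds $p-1$, then $L$ is pulled back from the core. Special orbifolds are therefore `numerically special' in every degree. For manifolds this is a conjecture of Campana, proved for $p=1$ by Pereira, Rousseau and Touzet.

Abundance is classical up to dimension $3$, and a proof in all dimensions was announced in September 2026. Two of our results do not use it. One is a relative version of Bogomolov's inequality. The other concerns klt orbifolds: the numerical dimension of $L$ is at most the number of its linear factors, and only finitely many saturated $L\subset\Omega^p_X$ have numerical dimension greater than $p-1$.

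\tableofcontents

\section{\bf Introduction.}

Let $(X\vert\Delta)$ be a smooth orbifold of dimension $n$. This means that $X$ is a connected complex projective manifold, and that $\Delta$ is a $\bQ$-divisor with snc support and coefficients in $[0,1]$. A fibration is a dominant rational map with irreducible general fibre. For a $\bQ$-divisor $G$ on $X$ we put
$$\nu(G):=\sup_{A\ \mathrm{ample}}\ \limsup_{m\to\infty}\frac{\log h^0(X,\lfloor mG\rfloor+A)}{\log m}.$$
A rank-one subsheaf $L\subset\Omega^p_X$, $p>0$, determines a $\bQ$-divisor class $L_\Delta$ such that $\sO_X(\lfloor mL_\Delta\rfloor)$ is the saturation of $L^{\otimes m}$ in the sheaf $S^m\Omega^p(X\vert\Delta)$ of orbifold symmetric differentials (see \S\ref{sdiv}). If $\Delta=0$, it is the saturation of $L$.

\begin{definition} Let $\nu_p:=\sup_L\nu(L_\Delta)$ and $\kappa_p:=\max_L\kappa(L_\Delta)$, where $L\subset\Omega^p_X$ has rank one. The invariants of \cite{Ca10} are $\nu_{++}=\max_p\nu_p$ and $\kappa_{++}=\max_p\kappa_p$.
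\end{definition}

Two fibrations govern these numbers. The first is the orbifold rational quotient $r:X\dashrightarrow R$, with orbifold base $(R\vert\Delta_R)$. Put $k:=\kappa(K_R+\Delta_R)$, with $k:=-\infty$ if $R$ is a point. The main theorem of \cite{Ca10} (Theorem 6.6) is the equality
\begin{equation}\label{eold}
\nu_{++}=\kappa_{++}=k,
\end{equation}
under Abundance and the conjectures 4.1 of that paper. Campana--P\u aun \cite{CP} and Campana \cite{Ca16} have since proved $\nu_{++}=\nu(K_R+\Delta_R)$ unconditionally, so that (\ref{eold}) follows from Abundance alone. This bound does not depend on $p$.

The second is the core $c:X\dashrightarrow C$. One has $\kappa_p\le p$ by Bogomolov's argument \cite{Bog}, and $\dim C$ is the largest $p$ with $\kappa_p=p$. The orbifold is `special' if there is no such $p$, and $C$ is then a point. Bogomolov's inequality has numerical versions, due to Mourougane \cite{Mou} and Boucksom (see \cite{Wu}), and to \cite{LMPQZ} in the logarithmic case. Their equality case is harder, because $L$ need not have any section from which to build a fibration.

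\begin{conjecture}\label{cnum} (\cite[Conjecture 11.12]{Ca21}; see also \cite{Wu}, \cite{PRT}) If the manifold $X$ is special, then $\nu(L)<p$ for all $p>0$ and all $L\subset\Omega^p_X$ of rank one.
\end{conjecture}

The closest earlier work is that of Pereira, Rousseau and Touzet \cite[Theorems A and E]{PRT}. On compact K\"ahler manifolds, and without Abundance, they settle the case $p=1$. They also settle the case where $L$ is the conormal determinant of a smooth foliation and $c_1(L)$ contains a semipositive form of constant rank $p$.

We shall treat all $p$, all $L$ and all smooth projective orbifolds, by locating $L$ with respect to a fibration.

\begin{definition} Let $f:X\dashrightarrow Y$ be a fibration. The `horizontal degree' $h_f(L)$ is the largest $q$ such that $L\subset f^*\Omega^q_Y\wedge\Omega_X^{p-q}$ at the generic point of $X$. Thus $0\le h_f(L)\le\min\{p,\dim Y\}$.

We say that $L$ `descends along $f$' if it is generically spanned by $f^*\eta$, for a rational $p$-form $\eta$ on $Y$.
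\end{definition}

Our hypothesis is the smooth case of \cite[Conjecture 6.1]{Ca10}:

\medskip
\noindent $({\rm Ab}_n)$\quad $\nu(K_Y+B)=\kappa(K_Y+B)$ for all smooth orbifolds $(Y\vert B)$ with $\dim Y\le n$.
\medskip

\begin{theorem}\label{tmain} Assume $({\rm Ab}_n)$. Let $(X\vert\Delta)$ be a smooth orbifold of dimension $n$, and let $L\subset\Omega^p_X$ be of rank one, with $\nu(L_\Delta)\ge0$.

1. We have $\nu(L_\Delta)\le h_{J\circ r}(L)\le\min\{p,k\}$, where $J$ is the Iitaka fibration of $(R\vert\Delta_R)$.

2. If $\nu(L_\Delta)>p-1$, then $L$ descends along a fibration of general type. It therefore descends along the core, and $p\le\dim C$.
\end{theorem}

\begin{corollary}\label{cmain} Assume $({\rm Ab}_n)$. Then (\ref{eold}) holds, and moreover:
$$\nu_p\le\min\{p-1,k\}\quad\text{for every } p>\dim C.$$
In particular, $(X\vert\Delta)$ is special if and only if $\nu_p\le p-1$ for all $p>0$. Otherwise, $\dim C$ is the largest $p$ with $\nu_p=p$.
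\end{corollary}

This bound is attained for all values of $p$, $k$ and $\dim C$ (example \ref{esharp}). The numerical dimension of \cite{BDPP} is at most $\nu$, and can be smaller (see \cite{ChP}). Our upper bounds thus hold for it as well.

\begin{remark} $({\rm Ab}_n)$ follows from the existence of good minimal models for lc pairs. It thus holds for $n\le3$ \cite{KMM}. For arbitrary $n$ it follows from the theorems announced in two recent preprints: a projective lc $\bQ$-pair with pseudo-effective log canonical divisor has a minimal model \cite{O1}, and a nef log canonical divisor of such a pair is semiample \cite{O2}. Granting these, \ref{tmain} and \ref{cmain} are unconditional, and conjecture \ref{cnum} holds for all projective manifolds. We have not checked these preprints, and so keep $({\rm Ab}_n)$ in the statements.
\end{remark}

The main step is theorem \ref{trel}: if $L_\Delta$ has numerical dimension zero on the fibres of $f$, then $\nu(L_\Delta)\le h_f(L)$. In \S\ref{score} we combine it with the theorem of Campana--P\u aun, to make $L$ descend until the base is of general type. In \S\ref{sklt} we bound $\nu(L_\Delta)$ by the number of linear factors of $L$ in the klt case, and deduce a finiteness theorem. Sections \ref{srel} and \ref{sklt} do not use Abundance.

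\section{\bf The divisor of a rank-one sheaf of forms.}\label{sdiv}

We use the following facts from \cite[III.1, V.1, V.2]{Nak}.

\medskip

(N1) $\nu(G)\ge0$ if $G$ is pseudo-effective, and $\nu(G)=-\infty$ otherwise. If $G'-G$ is pseudo-effective, then $\nu(G)\le\nu(G')$; so $\nu$ is a numerical invariant. It is unchanged by positive multiples, and can be computed with $m$ divisible by any fixed integer.

(N2) $\nu(\mu^*G+E)=\nu(G)$ if $\mu$ is a birational morphism of manifolds and $E\ge0$ is exceptional. The same holds for $\kappa$.

(N3) For $G$ pseudo-effective, there is a smallest effective $\bR$-divisor $N_\sigma(G)$ such that $P_\sigma(G):=G-N_\sigma(G)$ is movable, that is, lies in the closed cone spanned by the linear systems without fixed component. If $\nu(G)=0$, then $P_\sigma(G)\equiv0$, and $h^0(\lfloor mG\rfloor+A)$ is bounded in $m$ for each $A$.

\medskip

A pseudo-effective divisor stays so on the very general fibre of a holomorphic fibration. A prime divisor is `horizontal' if it dominates the base, and `vertical' otherwise.

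Only the generic fibre of $L$ will matter. Let $\theta$ be a rational $p$-form spanning it. Let $\Gamma$ be a prime divisor, with coefficient $a\ge0$ in $\Delta$. In coordinates near a general point of $\Gamma=\{x_1=0\}$, write $\theta=\frac{dx_1}{x_1}\wedge\alpha+\beta$, where $\alpha$ and $\beta$ do not involve $dx_1$. We define the $\bQ$-divisor $L_\Delta$ by:
\begin{equation}\label{eord}
\ord_\Gamma L_\Delta:=\min\{\ord_\Gamma\alpha-(1-a),\ \ord_\Gamma\beta\}.
\end{equation}
This is the order of $\theta$ in the frame built from $x_1^{-a}dx_1,dx_2,\dots,dx_n$. Changing $\theta$ adds a principal divisor, and $L_\Delta$ increases with $\Delta$. For $D:=\lceil\Delta\rceil$, the sheaf $\sO_X(L_D)\cdot\theta$ is the saturation of $L$ in $\Omega^p_X(\log D)$.

Near this point, $S^m\Omega^p(X\vert\Delta)$ is generated by the products $x_1^{-\lfloor aj\rfloor}dx_{I_1}\cdots dx_{I_m}$, where $j$ counts the sets $I_s$ containing $1$. For a rational function $u$, the tensor $u\theta^m$ is thus a section exactly when
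$$\ord_\Gamma u+j(\ord_\Gamma\alpha-1+a)+(m-j)\ord_\Gamma\beta\ge0\qquad(0\le j\le m).$$
The saturation of $L^{\otimes m}$ is therefore $\sO_X(\lfloor mL_\Delta\rfloor)$. So $\nu(L_\Delta)$ and $\kappa(L_\Delta)$ are the numbers written $\nu(X\vert\Delta,L)$ and $\kappa^*(X\vert\Delta,L)$ in \cite{Ca10}.

We now recall what we need from \cite{Ca11}; see also \cite[\S2, \S5]{Ca10} and \cite[\S2]{Ca16}.

\medskip

$\bullet$ {\it Modifications.} Orbifold morphisms pull back symmetric differentials. Let $\mu:(X'\vert\Delta')\to(X\vert\Delta)$ be a birational orbifold morphism with $\mu_*\Delta'=\Delta$. Then $L_{\Delta'}-\mu^*L_\Delta$ is effective and exceptional, so $\nu(L_\Delta)$ and $\kappa(L_\Delta)$ are unchanged. An example is a log resolution whose exceptional divisors all get the coefficient $1$.

$\bullet$ {\it Orbifold base.} For a holomorphic fibration $g:X\to Y$, the coefficient $b_E$ of a prime divisor $E$ in the orbifold base $\Delta_Y$ is given by:
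\begin{equation}\label{ebase}
1-b_E=\max_{g(\Gamma)=E}\ \frac{1-\ord_\Gamma\Delta}{\ord_\Gamma g^*E}.
\end{equation}
After modifying $(X\vert\Delta)$ and $Y$, any fibration becomes a neat orbifold morphism onto a smooth orbifold base. We call this a `good model'. The fibration is `of general type' if $K_Y+\Delta_Y$ is big on such a model. Equivalently, $\kappa((g^*K_Y)_\Delta)=\dim Y$.

$\bullet$ {\it The core.} The fibration $c$ is of general type or constant, and every fibration of general type factors through it.

\section{\bf A relative Bogomolov inequality.}\label{srel}

In this section, $f:X\to Y$ is a holomorphic fibration of projective manifolds, $d:=\dim Y$, and $F$ is a very general fibre.

\begin{theorem}\label{trel} Let $(X\vert\Delta)$ be smooth, and let $L\subset\Omega^p_X$ be of rank one, with $\nu(L_\Delta\vert_F)\le0$. Then $\nu(L_\Delta)\le h_f(L)$.

If moreover $\nu(L_\Delta)>p-1$, then $L$ descends along $f$.
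\end{theorem}

When $f$ is the identity, this says that $\nu(L_\Delta)\le p$. The theorem will result from four lemmas. The first one handles positivity coming from $Y$. We cut $Y$ by hypersurfaces, and apply Bogomolov's covering trick \cite{Bog} at each stage.

\begin{lemma}\label{lcut} Let $D$ be a reduced snc divisor, $\sL$ a line bundle, and $\theta$ a nonzero section of $\Omega^p_X(\log D)\otimes\sL^{-1}$. Let $M$ be a $\bQ$-divisor on $Y$ such that $\sL-f^*M$ is numerically equivalent to an effective $\bQ$-divisor. Then $\nu(M)\le h_f(\theta)$.
\end{lemma}

{\bf Proof:} Put $q:=h_f(\theta)$. We argue by induction on $d$. Since $\nu(M)\le d$, we may assume $d>q$.

We first show that $M$ is not big. Suppose it is. By Kodaira's lemma and the divisibility of ${\rm Pic}^0(X)$, there are $m>0$, $\tau\in{\rm Pic}^0(X)$, a very ample $H$ on $Y$ and an effective $B$ on $X$ with $(\sL\otimes\tau)^m\cong\sO_X(f^*H+B)$. Let $s_0,s_1$ be nonzero sections of $H$, seen as sections of $(\sL\otimes\tau)^m$. Choose a generically finite surjection $\pi:X'\to X$, with $X'$ smooth projective and $\pi^{-1}(D)$ snc, such that $\pi^*s_i=t_i^m$ for sections $t_i$ of $\pi^*(\sL\otimes\tau)$.

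The $t_i\,\pi^*\theta$ are global logarithmic forms with values in the unitary flat bundle $\pi^*\tau$. Such forms are closed, because the logarithmic Hodge--de Rham spectral sequence of a unitary local system degenerates at $E_1$ \cite{Tim}. Hence $d(t_1/t_0)\wedge\pi^*\theta=0$, and so $f^*d(s_1/s_0)\wedge\theta=0$. The forms $d(s_1/s_0)$ span $\Omega^1_Y$ generically. Thus $q=d$, a contradiction.

If $d=1$, we get $\deg M\le0$, and so $\nu(M)\le0=q$. Let $d\ge2$, and fix an ample $A$ on $Y$. Let now $H$ be a general member of a very ample system such that $H-A$ is ample. Since $M$ is not big, $H^0(Y,mM+A-H)=0$ for all $m>0$ with $mM$ integral. For these $m$:
\begin{equation}\label{ecut}
h^0(Y,mM+A)\le h^0(H,(mM+A)\vert_H).
\end{equation}
The variety $X_H:=f^{-1}(H)$ is connected. By Bertini it is smooth, and $D\vert_{X_H}$ is snc. The hypothesis on $\sL-f^*M$ passes to $X_H$.

Let us check that the pull-back of $\theta$ to $X_H$ is nonzero, of horizontal degree $q$. At a general $x\in X$, with $y=f(x)$, the image of $\theta$ in $\wedge^qT^*_yY\otimes\wedge^{p-q}T_x^*X_y$ is nonzero. As $q\le d-1$, it stays nonzero on a general hyperplane of $T_yY$. This is a nonempty open condition on the irreducible variety of pairs $(x,H)$ with $f(x)\in H$. It thus holds at the general point of $X_H$, for $H$ general.

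By induction, $\nu(M\vert_H)\le q$. Since $A$ is arbitrary, (\ref{ecut}) gives $\nu(M)\le q$ $\square$

\medskip

The next lemma is a weak form of a theorem of Lehmann \cite{Leh}. We include a proof.

\begin{lemma}\label{lvert} Let $G$ be a pseudo-effective $\bQ$-divisor with $\nu(G\vert_F)=0$. Then $G\equiv N+V$ for $\bQ$-divisors $N,V$, with $N$ effective and horizontal, and $V$ vertical.
\end{lemma}

{\bf Proof:} We may assume $d<n$. Put $P:=P_\sigma(G)$. As $F$ is very general, $P\vert_F$ is movable. By (N3), $P_\sigma(G\vert_F)-P\vert_F$ is effective and $P_\sigma(G\vert_F)\equiv0$. Hence $P\vert_F\equiv0$.

Let $T$ be a closed positive $(1,1)$-current in the class of $P$. Let $\omega$, $\omega_Y$ be K\"ahler forms in ample classes of $X$ and $Y$. The positive measure $T\wedge f^*\omega_Y^d\wedge\omega^{n-d-1}$ has mass zero, and so vanishes.

Let $Y^0$ be the open set over which $f$ is smooth, and take local coordinates $(y,z)$ above it with $f(y,z)=y$. The coefficients of $T$ on the $dz_i\wedge d\bar z_i$ vanish. By positivity, so do all coefficients involving some $dz_i$ or $d\bar z_i$. Since $T$ is closed, the others do not depend on $z$. The fibres being connected, $T$ is a pull-back over $Y^0$. It thus agrees there with $f^*S$, where
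$$S:=\Big(\int_F\omega^{n-d}\Big)^{-1}f_*(T\wedge\omega^{n-d}).$$
Now $S$ is a closed positive current on all of $Y$, in the class of an $\bR$-divisor. The current $T-f^*S$ is closed, of order zero, and supported on $f^{-1}(Y\setminus Y^0)$. By the support theorem it is a vertical $\bR$-divisor.

So $G$ is numerically the sum of $N_\sigma(G)$ and a vertical $\bR$-divisor. The coefficients of this sum solve a linear system defined over $\bQ$. A nearby rational solution gives $N$ and $V$ $\square$

\begin{lemma}\label{lcount} Let $G=N+V$, with $N$ effective and horizontal, $\nu(N\vert_F)=0$, and $V$ vertical. Let $M$ be a $\bQ$-divisor on $Y$. Assume that each prime divisor $E\subset Y$ is the image of a prime divisor $\Gamma_E\subset X$ with $\ord_{\Gamma_E}(G-f^*M)\le0$. Then $\nu(G)\le\nu(M)$.
\end{lemma}

{\bf Proof:} Fix an effective ample divisor $A$ on $X$, and take $m$ with $mG$ and $mM$ integral. Put $K:=\bC(Y)$. The sections of $mN+A$ on the generic fibre form an increasing family of $K$-subspaces of $\bC(X)$. Their dimensions are bounded, by (N3) and semicontinuity. Hence all the spaces $H^0(X,mG+A)$ lie in one $K$-subspace of $\bC(X)$ with a finite basis $e_1,\dots,e_\ell$.

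A transcendence basis of $\bC(X)/K$ gives commuting $K$-derivations $\partial_1,\dots,\partial_{n-d}$. Their field of constants is $K$, since $K$ is algebraically closed in $\bC(X)$. By the Wronskian criterion for linear independence over the constants \cite[Ch.~II, \S1]{Kol}, there are monomials $P_1,\dots,P_\ell$ in the $\partial_j$ with $\det(P_je_i)\ne0$. Cramer's rule then gives $K$-linear differential operators $Q_i$, with rational coefficients, such that
$$Q_i\Big(\sum_ju_je_j\Big)=u_i\qquad(u_1,\dots,u_\ell\in K).$$
Choose an effective divisor $B_0$ on $X$ such that each $Q_i$ maps $\sO_X$ into $\sO_X(B_0)$.

Let $s=\sum u_je_j\in H^0(X,mG+A)$. Let $E\subset Y$ be a prime divisor with local equation $y\in K$, and put $\Gamma:=\Gamma_E$ and $b:=m\ord_EM+\ord_\Gamma A$. By hypothesis, $y^bs$ is regular at the generic point of $\Gamma$. So $y^bu_i=Q_i(y^bs)$ has a pole of order at most $\ord_\Gamma B_0$ along $\Gamma$, and a fortiori along $E$. Thus:
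$$u_i\in H^0(Y,mM+B),\qquad B:=\sum_E\ord_{\Gamma_E}(A+B_0)\cdot E.$$
The sum defining $B$ is finite and does not depend on $m$. We conclude that $h^0(X,mG+A)\le\ell\cdot h^0(Y,mM+B)$ $\square$

\begin{lemma}\label{lline} If $L_\Delta$ is pseudo-effective and $h_f(L)=p$, then $L$ descends along $f$.
\end{lemma}

{\bf Proof:} Let $y_1,\dots,y_d$ be a transcendence basis of $\bC(Y)$. Write $\theta=\sum_{\vert I\vert=p}u_I\,f^*dy_I$, with $u_I\in\bC(X)$. At a general point of a horizontal prime divisor $\Gamma$, the $y_i$ can be taken among $x_2,\dots,x_n$. So (\ref{eord}) gives $\ord_\Gamma L_\Delta=\min_I\ord_\Gamma u_I$.

For $u_I\ne0$, the divisor ${\rm div}(u_I\vert_F)-L_\Delta\vert_F$ is thus effective. Its opposite is pseudo-effective, so it is zero. The quotients of the nonzero $u_I$ are therefore constant on $F$, and so belong to $\bC(Y)$ $\square$

\medskip

{\bf Proof (of \ref{trel}):} We may assume that $L_\Delta$ is pseudo-effective. Then $\nu(L_\Delta\vert_F)=0$, and \ref{lvert} gives $L_\Delta\equiv G=N+V$.

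By flattening, there is a smooth modification $Y'\to Y$ such that the normalised main component $\bar X$ of $X\times_YY'$ is equidimensional over $Y'$. Let $\bar f:\bar X\to Y'$ be the projection, and $\bar G$ the pull-back of $G$. Define on $Y'$:
$$M:=\sum_E\Big(\min_{\bar f(\Gamma)=E}\frac{\ord_\Gamma\bar G}{\ord_\Gamma\bar f^*E}\Big)E.$$
Every vertical prime divisor of $\bar X$ maps onto a divisor, and $N\ge0$. So $\bar G-\bar f^*M$ is effective. Over each $E$, one of its coefficients is zero.

Put $D:=\lceil\Delta\rceil$. Let $X'\to\bar X$ be a resolution, isomorphic over a dense open subset of $Y$, on which the inverse image of $D$ is snc. Let $\mu:X'\to X$ and $f':X'\to Y'$ be the induced maps. Lemma \ref{lcount}, applied to $\mu^*G$ and $f'$, gives $\nu(L_\Delta)\le\nu(M)$. On the other hand,
$$\mu^*L_D-f'^*M\equiv\mu^*(L_D-L_\Delta)+(\mu^*G-f'^*M),$$
and the right-hand side is effective. Lemma \ref{lcut}, applied to $\mu^*\theta$ and $\sL=\mu^*\sO_X(L_D)$, gives $\nu(M)\le h_f(L)$.

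If $\nu(L_\Delta)>p-1$, the integer $h_f(L)$ equals $p$, and \ref{lline} applies $\square$

\section{\bf Descent to the core.}\label{score}

We first show that no positivity is lost in descending, provided that the base carries its orbifold divisor. This is close to the descent arguments of \cite[\S6]{Ca10} and \cite{Ca16}, but nothing is assumed here about the fibres.

\begin{proposition}\label{pdesc} Let $g:X\to Y$ be a holomorphic fibration with smooth orbifold base $(Y\vert\Delta_Y)$. Assume that $L$ is spanned by $\theta=g^*\eta$, and let $L'\subset\Omega^p_Y$ be generically spanned by $\eta$. Then $\nu(L_\Delta)\le\nu(L'_{\Delta_Y})$.
\end{proposition}

{\bf Proof:} The divisor $L_\Delta$ is vertical, by the computation made in \ref{lline}. Let $E\subset Y$ be a prime divisor, with coefficient $b$ in $\Delta_Y$. Choose $\Gamma$ attaining the maximum in (\ref{ebase}), and put $a:=\ord_\Gamma\Delta$ and $t:=\ord_\Gamma g^*E$. Then $1-a=t(1-b)$.

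Near a general point of $\Gamma$ we can write $g(x)=(x_1^t,x_2,\dots,x_d)$. If $\eta=\frac{dy_1}{y_1}\wedge\alpha+\beta$, then $\theta=t\frac{dx_1}{x_1}\wedge g^*\alpha+g^*\beta$. By (\ref{eord}):
$$\ord_\Gamma L_\Delta=\min\{t\ord_E\alpha-t(1-b),\ t\ord_E\beta\}=t\ord_EL'_{\Delta_Y}.$$
Lemma \ref{lcount} thus applies, with $N=0$ and $M=L'_{\Delta_Y}$ $\square$

\medskip

Let $\pi:\tilde X\to X$ be a Kawamata cover adapted to $\Delta$. It is finite, $\tilde X$ is smooth, and $\pi^*\Delta$ is integral. The vector bundle $\pi^*\Omega^1(X\vert\Delta)$ is generated by the pull-backs of the forms $x_j^{-a_j}dx_j$, and has determinant $\pi^*(K_X+\Delta)$. We use the following result of Campana--P\u aun \cite[Theorem 1.3]{CP}: {\it if $K_X+\Delta$ is pseudo-effective, every quotient of a tensor power of $\pi^*\Omega^1(X\vert\Delta)$ has nonnegative degree on $\pi^*\gamma$, for every movable curve class $\gamma$ on $X$.}

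\begin{proposition}\label{piit} Assume $({\rm Ab}_n)$. Let $K_X+\Delta$ be pseudo-effective, with Iitaka fibration $J$. Then $\nu(L_\Delta)\le h_J(L)$ for every $L\subset\Omega^p_X$ of rank one. If $\nu(L_\Delta)>p-1$, then $L$ descends along $J$.
\end{proposition}

{\bf Proof:} The fibration $J$ exists by $({\rm Ab}_n)$, and we make it holomorphic by a modification. By (\ref{eord}), $\sO(\pi^*L_\Delta)$ is a saturated subsheaf of $\wedge^p\pi^*\Omega^1(X\vert\Delta)$. The determinant of the quotient is the pull-back of
$$G:=\binom{n-1}{p-1}(K_X+\Delta)-L_\Delta.$$
So $G$ has nonnegative degree on all movable curve classes, and is pseudo-effective by \cite{BDPP}.

A very general fibre $F$ of $J$ has $\kappa(K_F+\Delta\vert_F)=0$. By $({\rm Ab}_n)$, it has $\nu(K_F+\Delta\vert_F)=0$. Since $G\vert_F$ is pseudo-effective, (N1) gives $\nu(L_\Delta\vert_F)\le0$. We conclude by \ref{trel} $\square$

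\medskip

{\bf Proof (of \ref{tmain}.2):} Among the fibrations along which $L$ descends, choose $g:X\dashrightarrow Y$ with $\dim Y$ minimal. (The identity is one of them.) Pass to a good model. By \ref{pdesc}, $L$ comes from some $L'\subset\Omega^p_Y$ with $\nu(L'_{\Delta_Y})>p-1$.

Suppose that $K_Y+\Delta_Y$ is not big. Fix an ample $H$ on $Y$, and let $t\ge0$ be the least number such that $K_Y+\Delta_Y+tH$ is pseudo-effective. This divisor is not big.

The number $t$ is rational. Indeed, if $t>0$, choose a rational $\epsilon\in(0,t)$. Then $\Delta_Y+\epsilon H$ is $\bQ$-linearly equivalent to a klt boundary. For a klt $\bQ$-pair whose log canonical divisor is not pseudo-effective, the pseudo-effective threshold with respect to $H$ is rational \cite[Corollary 1.1.7]{BCHM}.

Let $H'\in\vert mH\vert$ be general, with $m$ large, and put $\Delta^+:=\Delta_Y+\frac tmH'$. The orbifold $(Y\vert\Delta^+)$ is smooth, and $\nu(L'_{\Delta^+})\ge\nu(L'_{\Delta_Y})>p-1$. By \ref{piit}, $L'$ descends along the Iitaka fibration of $K_Y+\Delta^+$. The base of this fibration has dimension less than $\dim Y$, which contradicts the choice of $g$.

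Thus $g$ is of general type, and factors through the core $\square$

\medskip

For $r$ we take the `slope rational quotient' of \cite[Theorems 1.1 and 1.5]{Ca16}. On a suitable birational model of $(X\vert\Delta)$, it is an orbifold morphism onto its smooth orbifold base $(R\vert\Delta_R)$, with two properties:

\medskip
(a) $K_R+\Delta_R$ is pseudo-effective.

(b) For a general fibre $F$ and an ample $A$ on $F$, we have $H^0(F,S^m\Omega^j(F\vert\Delta_F)\otimes A)=0$ for all $j>0$ and all large $m$. Here $\Delta_F:=\Delta\vert_F$.
\medskip

Under $({\rm Ab}_n)$ the base has $\kappa\ge0$, so that $r$ is the map called $r^*$ in \cite[Proposition 3.4]{Ca10}. The reduction to $R$ below follows \cite{Ca10} and \cite{Ca16}.

\medskip

{\bf Proof (of \ref{tmain}.1):} Put $q:=h_r(L)$, and suppose $q<p$. Let $y_1,\dots,y_d$ be a transcendence basis of $\bC(R)$, and write $\theta=\sum_{\vert I\vert=q}r^*dy_I\wedge\theta_I$. Some $\theta_I$ has a nonzero pull-back to the very general fibre $F$. It spans a rank-one sheaf $L''\subset\Omega_F^{p-q}$.

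Near $F$, take coordinates adapted to $\Delta$ which include the $y_i$. The coefficients of $\theta_I\vert_F$ are then restrictions of coefficients of $\theta$. So (\ref{eord}) gives $L_\Delta\vert_F\le L''_{\Delta_F}$. Hence $\nu(L''_{\Delta_F})\ge0$, which contradicts (b).

Thus $q=p$, and $R$ is not a point. By \ref{lline}, $L$ comes from some $L'\subset\Omega^p_R$. By (a), \ref{pdesc} and \ref{piit}:
$$\nu(L_\Delta)\le\nu(L'_{\Delta_R})\le h_J(L')\le h_{J\circ r}(L).$$
The base of $J$ has dimension $k$, which gives the second inequality $\square$

\medskip

{\bf Proof (of \ref{cmain}):} If $R$ is a point, we have just seen that no $L_\Delta$ is pseudo-effective. Otherwise $\nu_{++}\le k$ by \ref{tmain}.1, while $L=r^*K_R$ has $\kappa(L_\Delta)\ge k$. This gives (\ref{eold}). The bound for $p>\dim C$ combines the two parts of \ref{tmain}. Finally, if $p=\dim C>0$, then $p=\kappa_p\le\nu_p\le p$ $\square$

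\section{\bf Linear factors and finiteness.}\label{sklt}

\begin{definition} A `linear factor' of $L\subset\Omega^p_X$ is a rational $1$-form $\xi$ with $\xi\wedge L=0$. We write $\delta(L)$ for the dimension over $\bC(X)$ of the space of linear factors.
\end{definition}

A generator of $L$ is divisible by the product of a basis of this space. So $\delta(L)=p$ if $L$ is decomposable, that is, spanned by a product of $1$-forms. Otherwise $\delta(L)\le p-2$.

\begin{theorem}\label{tklt} Let $(X\vert\Delta)$ be a smooth orbifold with $\lfloor\Delta\rfloor=0$, and let $p>0$.

1. For every $L\subset\Omega^p_X$ of rank one and every ample $A$, we have $h^0(X,\lfloor mL_\Delta\rfloor+A)=O(m^{\delta(L)})$. In particular, $L$ is decomposable if $\nu(L_\Delta)>p-2$.

2. Only finitely many saturated $L\subset\Omega^p_X$ of rank one satisfy $\nu(L_\Delta)>p-1$.
\end{theorem}

The finiteness of the sheaves with $\kappa=p$ is due to Bartsch, Javanpeykar and Rousseau \cite[Corollary B]{BJR}, who also allow a reduced boundary. The proof below refines the Monge--Amp\`ere method of Mourougane and Boucksom (\cite{Mou}, \cite{Wu}), and uses Demailly's integration by parts \cite{Dem}. Both assertions come from the following estimate.

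\begin{lemma}\label{lma} Assume $\lfloor\Delta\rfloor=0$. Let $L_1,L_2\subset\Omega^p_X$ be of rank one, with $L_{1,\Delta}\equiv L_{2,\Delta}$. Let $\delta$ be the dimension of the space of their common linear factors. Then $h^0(X,\lfloor mL_{1,\Delta}\rfloor+A)=O(m^\delta)$.
\end{lemma}

{\bf Proof:} We may assume that $L_{1,\Delta}$ is pseudo-effective and that $\delta<n$. Then $p<n$. We work on an adapted cover $\pi:\tilde X\to X$, and put $\sL_s:=\sO(\pi^*L_{s,\Delta})$ for $s=1,2$.

If $x_1=w^e$ locally, then $\pi^*(x_1^{-a}dx_1)=e\,w^{e(1-a)-1}dw$. This is holomorphic, since $e(1-a)$ is a positive integer. The generators of the $L_s$ thus lift to sections $\theta_s$ of $\Omega^p_{\tilde X}\otimes\sL_s^{-1}$.

Choose $H$ ample on $\tilde X$ with $H-\pi^*A$ very ample, and a K\"ahler form $\omega\in c_1(H)$. Give $\sL_1$ and $\sL_2$ smooth metrics with the same curvature form $\gamma$. Put $\epsilon:=1/m$ and $v_\epsilon:=\vol(\sL_1+\epsilon H)$. The constants $C_i>0$ below do not depend on $\epsilon$.

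By Boucksom's theorem \cite[Theorem 1.2]{Bou}, the big class $c_1(\sL_1+\epsilon H)$ contains a closed positive current $T$ whose absolutely continuous part satisfies:
\begin{equation}\label{ema}
T_{ac}^n=\frac{v_\epsilon}{H^n}\,\omega^n\quad\text{almost everywhere.}
\end{equation}
Write $T=\gamma+\epsilon\omega+dd^cu$, with $\sup u=0$ and $dd^c=\frac i{2\pi}\partial\bar\partial$.

Let $\theta$ be either $\theta_s$, written in a local frame of $\sL_s$ of squared norm $e^{-\varphi_0}$. Put $\varphi:=\varphi_0+u$. Then $\Theta:=i^{p^2}e^\varphi\,\theta\wedge\bar\theta$ is a global form with bounded coefficients. If $\varphi$ were smooth we would have, with $\zeta:=\partial\theta+\partial\varphi\wedge\theta$:
$$i\partial\bar\partial\Theta=i\partial\bar\partial\varphi\wedge\Theta+i^{(p+1)^2}e^\varphi\,\zeta\wedge\bar\zeta.$$
In general, $\varphi$ is locally the sum of a smooth function and a plurisubharmonic potential $\psi$ of $T$. Regularise $\psi$ by convolution. The regularisations decrease to $\psi$, and their $dd^c$ are semipositive and tend to $T_{ac}$ almost everywhere. Dominated convergence and Fatou's lemma then give, as distributions:
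$$dd^c\Theta\wedge\omega^{n-p-1}\ge(T_{ac}-\epsilon\omega)\wedge\Theta\wedge\omega^{n-p-1}.$$
We integrate over $\tilde X$ and use $u\le0$:
\begin{equation}\label{eibp}
\int T_{ac}\wedge\Theta\wedge\omega^{n-p-1}\le\epsilon\int\Theta\wedge\omega^{n-p}\le C_1\epsilon.
\end{equation}

At almost every point, write $\omega=\sum i\xi_j\wedge\bar\xi_j$ and $T_{ac}=\sum\lambda_j\,i\xi_j\wedge\bar\xi_j$, with $\lambda_1\ge\dots\ge\lambda_n\ge0$. Using the fixed smooth metrics, put
$$Q(\xi):=\vert\xi\wedge\theta_1\vert^2+\vert\xi\wedge\theta_2\vert^2.$$
Adding (\ref{eibp}) for $s=1,2$ gives $\int e^u\sum_j\lambda_jQ(\xi_j)\,\omega^n\le C_2\epsilon$.

Fix a small ball $U$ on which the hermitian form $Q$ has a kernel of dimension $\delta$, and its other eigenvalues are at least $C_3$. On $U$, the span of $\xi_1,\dots,\xi_{\delta+1}$ contains a unit vector orthogonal to this kernel. The trace of $Q$ on this span is thus at least $C_3$, and so $\sum_j\lambda_jQ(\xi_j)\ge C_3\lambda_{\delta+1}$.

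Next, $\int\lambda_1\,\omega^n$ is bounded in terms of the class of $T$. Also $\int\vert u\vert\,\omega^n$ is bounded, by the compactness of normalised quasi-plurisubharmonic functions. Altogether:
$$\int_U\big(\epsilon^{-1}e^u\lambda_{\delta+1}+\lambda_1+\vert u\vert\big)\,\omega^n\le C_4.$$
The integrand is therefore at most $C_5$ on a set of positive measure. There, $\lambda_1\le C_5$ and $\lambda_{\delta+1}\le C_5e^{C_5}\epsilon$. By (\ref{ema}):
$$v_\epsilon=H^n\cdot\lambda_1\cdots\lambda_n\le C_6\,\epsilon^{n-\delta}.$$

Assume finally that $\lfloor mL_{1,\Delta}\rfloor+A$ has a nonzero section. By the choice of $H$, the system $\vert m\sL_1+H\vert$ then maps $\tilde X$ birationally onto a nondegenerate projective variety. The degree of this variety exceeds its codimension, and is at most $\vol(m\sL_1+H)$. Hence:
$$h^0(X,\lfloor mL_{1,\Delta}\rfloor+A)\le h^0(\tilde X,m\sL_1+H)\le m^nv_{1/m}+n\le C_6m^\delta+n\quad\square$$

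\medskip

{\bf Proof (of \ref{tklt}):} 1. Take $L_1=L_2=L$ in \ref{lma}.

2. Embed $\Omega^p_X$ in a direct sum of copies of an ample line bundle $H$. For $L$ saturated, $H-L$ is effective, and so is $H+\Delta-L_\Delta$ up to linear equivalence. The pseudo-effective classes $L_\Delta$ therefore lie in a compact subset of $N^1(X)_\bR$. Their denominators are bounded in terms of $\Delta$, so they are finite in number.

Let $L_1,L_2$ give the same class, with $\nu>p-1$. By \ref{lma}, they have $p$ independent common linear factors. Both are generically spanned by the product of these factors, so $L_1=L_2$ $\square$

\section{\bf Examples.}

\begin{example}\label{esharp} The bound of \ref{cmain} is optimal. Let $0\le e\le k$ and $p>e$ be integers. We construct a manifold with $\dim C=e$, $\kappa=k$ and $\nu_p\ge\min\{p-1,k\}$.

For $j>0$, let $W_j\to\bP^j$ be a general Weierstrass fibration with fundamental line bundle $\sO(j+2)$. It is smooth of dimension $j+1$, and its canonical bundle is the pull-back of $\sO(1)$. It is special, having elliptic fibres and a section over $\bP^j$. Let $W_0$ be an elliptic curve.

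Put $j:=\min\{p-1,k\}-e$. Let $B$ be a product of $e$ curves of genus $2$, and $T$ an abelian variety of dimension $p-1-e-j$. Then
$$X:=B\times W_j\times T\times W_{k-e-j}$$
has Kodaira dimension $k$, and its core is the projection to $B$. The canonical bundle of $B\times W_j\times T$ pulls back to a subsheaf of $\Omega^p_X$ of Kodaira dimension $e+j=\min\{p-1,k\}$.
\end{example}

\begin{example} In \ref{tmain}.2, the base of the fibration need not have dimension $p$. On a smooth compact irreducible quotient of the bidisc, the conormal bundles of the two tautological foliations have $\nu=1$, although the surface has no fibration of general type onto a curve. This example is due to Brunella and McQuillan (see \cite[\S11]{Ca21}). Here $\nu_1>\kappa_1$, so (\ref{eold}) does not hold degree by degree. The fibration given by \ref{tmain}.2 is the identity.

Under $({\rm Ab}_n)$, this last fact is general. Let a foliation of codimension $p$ on $X$ have a conormal determinant with $\nu>p-1$. Assume that no positive-dimensional subvariety through a very general point is tangent to it. The fibres of the fibration given by \ref{tmain}.2 are tangent to the foliation, and so are points. Hence $X$ is of general type.
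\end{example}

\end{document}
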